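\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\add}{\opname{add}}
\newcommand{\Fac}{\opname{Fac}}
\newcommand{\Sub}{\opname{Sub}}
\newcommand{\wide}{\opname{wide}}
\newcommand{\rep}{\opname{rep}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\Aut}{\opname{Aut}}
\newcommand{\CM}{\opname{CM}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\der}{\mathcal{D}}
\newcommand{\mc}{\mathcal{C}}
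\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\mw}{\mathcal{W}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\begin{document}

\title[$\tau$-rigid modules and Cohen--Macaulay type]{On $\tau$-rigid modules and Cohen--Macaulay type for cluster-tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 16G50, 13F60}
\keywords{cluster-tilted algebra, $\tau$-rigid module, dimension vector, Cohen--Macaulay module, denominator conjecture}

\begin{abstract}
We prove that the $\tau$-rigid modules over a cluster-tilted algebra, decomposable ones included, are determined by their dimension vectors if and only if the algebra has finite Cohen--Macaulay type. The condition holds in finite and tame type and for all cluster-concealed algebras. It fails for some algebra of every connected wild type with at least three vertices. As an application, we prove Fomin and Zelevinsky's denominator conjecture for all acyclic cluster algebras with respect to every transjective cluster. We also show that, with respect to other clusters, arbitrarily many cluster variables of an acyclic cluster algebra may share a denominator vector.
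\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The {\bf denominator conjecture} of Fomin and Zelevinsky~\cite{FZ03} predicts that, with respect to any initial cluster, a cluster monomial is determined by its denominator vector. Its weak version makes the same prediction for cluster variables. The conjecture is known for acyclic initial seeds~\cite{CK,RS} and in finite type~\cite{FG24}. Fei~\cite{Fei} showed that even the weak version is false in general. The problem is therefore to find out when it holds.

For acyclic cluster algebras this leads to a question about cluster-tilted algebras. Cluster monomials in non-initial variables correspond to $\tau$-rigid modules over the cluster-tilted algebra of the initial cluster, and denominator vectors are closely related to dimension vectors~\cite{BMR09}. Let us say that an algebra has {\it property} (D) if non-isomorphic $\tau$-rigid modules have different dimension vectors. We do not require the modules to be indecomposable or basic. Which cluster-tilted algebras have property (D)?

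Most earlier work concerns indecomposable $\tau$-rigid modules. These are determined by their dimension vectors in finite type, by Geng and Peng~\cite{GP} and Ringel~\cite{Ri11}, and over cluster-concealed algebras, by Assem and Dupont~\cite{AD}. Fu and Geng~\cite{FG17} proved the same in tame type and deduced the weak denominator conjecture there. They later obtained property (D) in finite type, using geometric models together with an algorithm for the exceptional types~\cite{FG24}. For gentle algebras and for algebras of triangulated surfaces, combinatorial criteria are given in~\cite{FG22,Yu}.

\subsection{Main results}
We answer the question for all cluster-tilted algebras. Recall that a Gorenstein algebra is {\it CM-finite} if it has only finitely many indecomposable Cohen--Macaulay modules up to isomorphism.

\begin{theorem}[Theorem~\ref{t:main}]\label{t:intro-1}
A cluster-tilted algebra has property {\rm (D)} if and only if it is CM-finite.
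\end{theorem}

Both conditions can be tested by a finite computation. If the algebra is given by a tilting module $T$ over a hereditary algebra, let $N$ be the quotient of $\tau^{-1}T$ by the trace of $T$. The conditions hold precisely when the Tits form is positive definite on the span of the indecomposable summands of $N$. The equivalence is special to cluster-tilted algebras: the radical square zero algebra of an oriented $2$-cycle is CM-finite, but its two indecomposable projectives have the same dimension vector.

The criterion yields the following dichotomy.

\begin{theorem}[Theorem~\ref{t:types}]\label{t:intro-2}
Let $Q$ be a connected acyclic quiver.
\begin{itemize}
\item[(1)] Every cluster-concealed algebra of type $Q$ has property {\rm (D)}.
\item[(2)] All cluster-tilted algebras of type $Q$ have property {\rm (D)} if and only if $Q$ is Dynkin, extended Dynkin, or has two vertices.
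\end{itemize}
\end{theorem}

This extends the results of~\cite{AD,FG17} to all $\tau$-rigid modules, and its proof treats finite type without case analysis. Part (1) gives a new class of clusters for which the denominator conjecture holds in full. A cluster is {\it transjective} if its cluster-tilting object has no regular summand. Acyclic seeds have this property, and so does every cluster in finite type.

\begin{theorem}[Theorems~\ref{t:denominator} and~\ref{t:counterexample}]\label{t:intro-3}
\begin{itemize}
\item[(1)] Every acyclic cluster algebra satisfies the denominator conjecture with respect to every transjective cluster.
\item[(2)] For each $s\geq 2$, there is an acyclic cluster algebra of rank $2s+3$ in which $s$ different cluster variables have the same denominator vector with respect to some cluster.
\end{itemize}
\end{theorem}

In (1), the case of cluster variables is due to~\cite{AD}. Part (2) shows that the weak denominator theorem of~\cite{FG17} does not extend to all acyclic cluster algebras. We do not classify the non-transjective clusters which satisfy the conjecture; for these, denominator vectors and dimension vectors may differ.

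The proof of Theorem~\ref{t:intro-1} uses the two torsion pairs defined by $T$, which cut a rigid module into four subquotients. The key step is a quadratic inequality, Lemma~\ref{l:inequality}. In the positive definite case it shows that the dimension vector determines the class of one subquotient, and Schofield's generic extensions~\cite{Sch} then recover the module. For the converse, property (D) forces certain determinants to keep their sign under mutation, and a chain of leading minors of the Tits form has the same signs as some of these determinants. The link with Cohen--Macaulay modules is a direct application of a theorem of Iyama and Oppermann~\cite{IO}; see~\cite{CGL,MY} for related descriptions of the stable category.

Section~\ref{S:recollection} collects the results we use. Section~\ref{S:quiver} attaches a quiver to $T$ and relates it to the Cohen--Macaulay type. Theorems~\ref{t:intro-1}, \ref{t:intro-2} and~\ref{t:intro-3} are proved in Sections~\ref{S:dimension}, \ref{S:types} and~\ref{S:denominator} respectively.

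\subsection{Convention}
We work over an algebraically closed field $k$ and write $D$ for the $k$-duality. Modules are finite-dimensional right modules. The categories $\add X$, $\Fac X$ and $\Sub X$ consist of the summands, the quotients and the submodules of finite sums of copies of $X$. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$.

Throughout, $Q$ is a connected acyclic quiver with $n$ vertices and $H$ is its path algebra; $H$-modules are identified with representations of $Q$. We put $V=K_0(H)\otimes\mathbb{R}$ and write $[X]\in V$ for the class of $X$. The Euler form is $\eu{-}{-}$, and $(x,y)=\eu{x}{y}+\eu{y}{x}$. The sign of the determinant of a real bilinear form does not depend on the basis, and we speak of it without choosing one.

\section{Recollection on cluster-tilting theory}\label{S:recollection}

\subsection{Hereditary algebras}
We refer to~\cite{ASS} for tilting theory. The following lemma is well known.

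\begin{lemma}\label{l:rigid}
\begin{itemize}
\item[(1)] If $X$ is a submodule of an $H$-module $M$ and $X'$ is a quotient of an $H$-module $M'$, then $\ext(X,X')\leq\ext(M,M')$.
\item[(2)] If $M$ is rigid and $X$ is its torsion submodule for some torsion pair, then $X$ and $M/X$ are rigid.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) holds because $\Ext^2_H=0$. In (2), the vanishing of $\Hom(X,M/X)$ gives embeddings $\Ext^1(X,X)\to\Ext^1(X,M)$ and $\Ext^1(M/X,M/X)\to\Ext^1(M,M/X)$. Their targets vanish by (1).
\end{proof}

For a rigid module $X$, let $\wide(X)$ be the smallest full subcategory containing $X$ and closed under kernels, cokernels and extensions. It is equivalent to the module category of an acyclic quiver, possibly disconnected or empty, and $X$ becomes a tilting module under this equivalence ({\it cf.}~\cite{CB,GL}). The non-isomorphic indecomposable summands $X_1,\dots,X_m$ of $X$ can be numbered so that $\Hom(X_j,X_i)=0$ for $j>i$. Their classes form a basis of $K_0(\wide(X))$, in which the Euler form is unitriangular.

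Let $\rep(x)$ be the affine space of representations of $Q$ with dimension vector $x$. An $H$-module is rigid if and only if its orbit in $\rep(x)$ is open. Over an arbitrary algebra, a module without self-extensions still has an open orbit in its module variety (Voigt's lemma).

\begin{lemma}[{\it cf.}~\cite{Sch}]\label{l:generic}
Suppose $\Ext^1(X,X')=0$. Let $O\subseteq\rep([X])$ and $O'\subseteq\rep([X'])$ be open subsets, stable under base change, which contain $X$ and $X'$ respectively. Then a general representation of dimension vector $[X]+[X']$ has a submodule in $O$ with quotient in $O'$.
\end{lemma}
\begin{proof}
Consider the block triangular representations with submodule in $O$ and quotient in $O'$, and the map which applies a base change to such a representation. Its differential at $X\oplus X'$ has cokernel $\Ext^1(X,X')=0$. Hence the map is dominant.
\end{proof}

\subsection{Cluster categories and cluster-tilted algebras}\label{ss:cluster}
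Let $\der=\der^b(\mod H)$, with suspension $\Sigma$, and let $\mc=\mc_Q=\der/\tau^{-1}\Sigma$ be the cluster category. Each object of $\mc$ has a representative $M=M_0\oplus\Sigma P$ with $M_0$ a module and $P$ a projective module. It is rigid if and only if $M_0$ is rigid and $\Hom(P,M_0)=0$. We put $[M]=[M_0]-[P]$; this is the $g$-vector of $M$ with respect to $H$. We need the following facts from~\cite{BMRRT} and~\cite{AIR}.

\begin{itemize}
\item[(C1)] A rigid object is determined by its class. The classes of the indecomposable summands of a basic cluster-tilting object form a basis of $V$.
\item[(C2)] The basic cluster-tilting objects are connected by mutations.
\item[(C3)] For a rigid module $X$, there is a basic cluster-tilting object $M_0\oplus\Sigma P$ with $\Fac M_0=\Fac X$ and $X\in\add M_0$.
\item[(C4)] Let $T$ be a basic cluster-tilting object and $\Gamma=\End_\mc(T)$. Then $M\mapsto M_\Gamma:=\Ext^1_\mc(T,M)$ is a bijection, up to isomorphism, from the rigid objects without summands in $\add T$ to the $\tau$-rigid $\Gamma$-modules.
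\end{itemize}

The algebra $\Gamma$ is {\it cluster-tilted of type $Q$}. It is {\it cluster-concealed} if $T$ has no regular summand. After replacing $H$ by a derived equivalent path algebra, we may assume that $T$ is a tilting $H$-module~\cite{BMRRT}. Then $B=\End_H(T)$ has global dimension at most $2$. By~\cite{ABS}, the algebra $\Gamma=B\oplus E$ is the tensor algebra over $B$ of
\[
E=\Hom_\der(T,\tau^{-1}\Sigma T)\cong\Ext^2_B(DB,B).
\]

\subsection{Cohen--Macaulay modules}
A cluster-tilted algebra $\Gamma$ is Gorenstein~\cite{KR}. A $\Gamma$-module $X$ is {\it Cohen--Macaulay} if $\Ext^i_\Gamma(X,\Gamma)=0$ for all $i>0$. The stable category of these modules is denoted by $\underline{\CM}\,\Gamma$.

\begin{theorem}[{\cite[Corollary 1.3]{IO}}]\label{t:IO}
Let $B$ be an algebra of global dimension at most $2$ such that the tensor algebra $\widetilde B$ of $\Ext^2_B(DB,B)$ is finite-dimensional. Then $\underline{\CM}\,\widetilde B$ is triangle equivalent to the $3$-Amiot cluster category of the stable endomorphism algebra $\Lambda=\underline{\End}_B(\widetilde B)$.
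\end{theorem}

The $3$-Amiot cluster category is the triangulated hull of $\der^b(\mod\Lambda)/\tau^{-1}\Sigma^2$. If $\Lambda$ is tilted from a path algebra $k\Delta$, it is the orbit category $\der^b(\mod k\Delta)/\tau^{-1}\Sigma^2$ itself~\cite{K}.

\section{The quiver attached to a tilting module}\label{S:quiver}

\subsection{Two torsion pairs}
Fix a basic tilting $H$-module $T=T_1\oplus\cdots\oplus T_n$, and put $\Gamma=\End_\mc(T)$. As $T$ is also cotilting, it defines two torsion pairs $(\Fac T,\mf)$ and $(\mg,\Sub T)$, where
\[
\mf=\{X\mid\Hom(T,X)=0\}=\Sub\tau T,\qquad
\mg=\{X\mid\Hom(X,T)=0\}=\Fac\tau^{-1}T.
\]
Here $\tau^{\pm1}T$ are taken in $\mod H$. We have $\Ext^1(T,\Fac T)=0=\Ext^1(\Sub T,T)$. Denote by $tX$ and $gX$ the largest submodules of $X$ in $\Fac T$ and in $\mg$ respectively. Set
\[
\mn=\mf\cap\mg,\qquad N=\tau^{-1}T/t(\tau^{-1}T),\qquad N^*=g(\tau T).
\]

\begin{lemma}\label{l:N}
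The modules $N$ and $N^*$ are rigid and belong to $\mn$. Every $X\in\mn$ is the cokernel of a morphism in $\add N$ and the kernel of a morphism in $\add N^*$. In particular, $\wide(N)=\wide(N^*)$, and this subcategory contains $\mn$.
\end{lemma}
\begin{proof}
Rigidity follows from Lemma~\ref{l:rigid}~(2). The module $N$ lies in $\mf$ by construction, and in $\mg$ as a quotient of $\tau^{-1}T$.

Let $X\in\mn$. A right $\add\tau^{-1}T$-approximation $U^0\to X$ is surjective, and its kernel $X'$ satisfies $\Ext^1(\tau^{-1}T,X')=0$. Hence $\Hom(X',T_i)=0$ if $T_i$ is not injective. The same holds if $T_i$ is injective, because $\Hom(U^0,T_i)=0$. So $X'\in\mg$, and there is an exact sequence $U^1\to U^0\to X\to0$ with $U^0,U^1\in\add\tau^{-1}T$. Since $X\in\mf$, the induced sequence $U^1/tU^1\to U^0/tU^0\to X\to 0$ is exact. The assertions about $N^*$ are dual.
\end{proof}

\begin{definition}
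Put $\mw=\wide(N)$. Let $\Delta_T$ be the acyclic quiver with $\mw\simeq\mod k\Delta_T$, and let $V_T\subseteq V$ be the span of the classes of objects of $\mw$.
\end{definition}

\subsection{The Cohen--Macaulay type}

\begin{proposition}\label{p:CM}
The algebra $\Gamma$ is CM-finite if and only if $\Delta_T$ is a disjoint union of Dynkin quivers, that is, if and only if $(-,-)$ is positive definite on $V_T$.
\end{proposition}
\begin{proof}
We have $E\cong\Ext^1_H(T,\tau^{-1}T)\cong\Ext^1_H(T,N)$ and $\Hom(T,N)=0$. So the derived equivalence defined by $T$ sends $T$ to $B$ and $\Sigma N$ to $E$. It follows that $\Hom_B(E,B)\cong\Hom_\der(\Sigma N,T)=0$, whence
\[
\underline{\End}_B(B\oplus E)\cong\End_B(E)\cong\End_H(N).
\]
This algebra is tilted from $k\Delta_T$. By Theorem~\ref{t:IO}, we obtain
\[
\underline{\CM}\,\Gamma\simeq\der^b(\mod k\Delta_T)/\tau^{-1}\Sigma^2 .
\]
The right-hand side has finitely many indecomposable objects exactly when $k\Delta_T$ is representation-finite. Now apply Gabriel's theorem.
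\end{proof}

\section{Dimension vectors and Cohen--Macaulay type}\label{S:dimension}

We keep the notation of Section~\ref{S:quiver}.

\subsection{Four subquotients of a rigid object}
For a rigid object $M=M_0\oplus\Sigma P$ of $\mc$, define
\[
R=tM_0\cap gM_0,\qquad Y=gM_0/R,\qquad U=tM_0/R,\qquad L=M_0/(tM_0+gM_0).
\]
Put $r=[R]-[P]$, $y=[Y]$, $u=[U]$ and $l=[L]$. Then
\begin{equation}\label{e:classes}
\begin{aligned}
r+u&=[tM_0]-[P],&\qquad y+l&=[M_0/tM_0],\\
r+y&=[gM_0]-[P],&\qquad u+l&=[M_0/gM_0].
\end{aligned}
\end{equation}
The module $Y$ is a quotient of $gM_0$ and a submodule of $M_0/tM_0$. Hence $Y\in\mn$, and $y\in V_T$ by Lemma~\ref{l:N}. We define a linear form on $V$ by
\[
\psi_M(x)=\eu{x}{y+l}+\eu{r+y}{x}.
\]
For a second rigid object $M'$, the corresponding data are marked with a prime.

\begin{lemma}\label{l:module}
As a $B$-module, $M_\Gamma=X_0\oplus X_1$, where
\[
X_0\cong D\Hom_\der(gM_0\oplus\Sigma P,\Sigma T),\qquad X_1\cong\Ext^1_H(T,M_0/tM_0),
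\]
and we have $X_0E\subseteq X_1$ and $X_1E=0$. Moreover, $\dim\Ext^1_\mc(T_i,M)=-\psi_M([T_i])$ for every $i$.
\end{lemma}
\begin{proof}
The module $M_\Gamma=\bigoplus_{j}\Hom_\der(T,(\tau^{-1}\Sigma)^j\Sigma M)$ is graded, and only the terms with $j=-1,0$ can be nonzero. They are
\[
X_0=\Hom_\der(T,\tau M)\cong D\Hom_\der(M,\Sigma T)\quad\text{and}\quad X_1=\Ext^1_H(T,M_0).
\]
The stated isomorphisms follow from $\Ext^1(M_0/gM_0,T)=0=\Ext^1(T,tM_0)$. Since $\Hom(gM_0,T)=0=\Hom(T,M_0/tM_0)$, the $i$-th entries of $\dimv X_0$ and $\dimv X_1$ are $-\eu{r+y}{[T_i]}$ and $-\eu{[T_i]}{y+l}$.
\end{proof}

Thus $\dimv M_\Gamma=\dimv M'_\Gamma$ if and only if $\psi_M=\psi_{M'}$.

\begin{lemma}\label{l:orbit}
The module $L$ is rigid, and $\Hom(R,L)$, $\Ext^1(R,L)$ and $\Hom(P,L)$ vanish. Moreover,
\[
\eu{r+u}{y+l}=\eu{r+y}{u+l}=\eu{r}{l}=0.
\]
\end{lemma}
\begin{proof}
The functor $\Hom(P,-)$ vanishes on all subquotients of $M_0$, so $P$ contributes nothing and we may assume $P=0$. Lemma~\ref{l:rigid}~(1) and the torsion pairs give $\eu{r+u}{y+l}=0=\eu{r+y}{u+l}$ and $\Ext^1(R,L)=0$.

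Let $G$ be the base change group of $\rep([M_0])$. Let $G_0\subseteq G$ be the stabilizer of the two graded subspaces underlying $tM_0$ and $gM_0$, and let $\rep_0\subseteq\rep([M_0])$ be the linear subspace of representations which preserve both. Split the underlying graded space of $M_0$ as $R\oplus Y\oplus U\oplus L$, with $tM_0=R\oplus U$ and $gM_0=R\oplus Y$. Then both $G_0$ and $\rep_0$ are defined by the vanishing of the seven blocks
\[
R\to Y,\quad R\to U,\quad R\to L,\quad Y\to U,\quad U\to Y,\quad Y\to L,\quad U\to L.
\]
The submodules $tM_0$ and $gM_0$ are functorial, so $\Aut(M_0)\subseteq G_0$. By rigidity, $\dim\Aut(M_0)=\dim G-\dim\rep([M_0])$. Therefore the $G_0$-orbit of $M_0$ has codimension
\[
(\dim G-\dim G_0)-(\dim\rep([M_0])-\dim\rep_0)
\]
in $\rep_0$. This number is the sum of the Euler forms of the seven pairs, namely
\[
\eu{r+u}{y+l}+\eu{r+y}{u+l}-\eu{r}{l}=-\hom(R,L).
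\]
A codimension is nonnegative, so $\Hom(R,L)=0$ and the orbit is open in $\rep_0$. The projection $\rep_0\to\rep(l)$ is surjective and equivariant. Hence $L$ has a dense orbit and is rigid.
\end{proof}

The next inequality is the main step of the proof.

\begin{lemma}\label{l:inequality}
If $M$ and $M'$ are rigid objects with $\psi_M=\psi_{M'}$, then
\[
(y-y',y-y')+2\hom(R,L')+2\hom(R',L)\leq 0.
\]
\end{lemma}
\begin{proof}
Set
\[
\varepsilon(M,M')=\eu{r+u}{y'+l'}+\eu{r+y}{u'+l'}-2\eu{r}{l'}.
\]
Put $h=\hom(R,L')$ and $e=\ext(R,L')+\hom(P,L')$, so that $\eu{r}{l'}=h-e$. The module $R$ is a submodule of $tM_0$, and $L'$ is a quotient of $M_0'/tM_0'$. By~\eqref{e:classes} and Lemma~\ref{l:rigid}~(1),
\[
\eu{r+u}{y'+l'}=-\ext(tM_0,M_0'/tM_0')-\hom(P,M_0'/tM_0')\leq-e.
\]
The other torsion pair gives $\eu{r+y}{u'+l'}\leq-e$ in the same way. Hence
\begin{equation}\label{e:epsilon}
\varepsilon(M,M')\leq-2\hom(R,L').
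\end{equation}

Next we claim that
\begin{equation}\label{e:identity}
\psi_M(y'+u')+\psi_{M'}(y+u)=2(y,y')+\varepsilon(M,M')+\varepsilon(M',M).
\end{equation}
Indeed, after subtracting $2(y,y')$, both sides expand to
\[
\eu{r}{y'}+\eu{r}{u'}+\eu{y}{u'}+\eu{u}{y'}+\eu{y}{l'}+\eu{u}{l'}
\]
plus the same six terms with $M$ and $M'$ interchanged. By Lemma~\ref{l:orbit}, $\varepsilon(M,M)=0$. So~\eqref{e:identity} also gives $\psi_M(y+u)=(y,y)$ and $\psi_{M'}(y'+u')=(y',y')$. Evaluating $\psi_M-\psi_{M'}=0$ at $y+u-y'-u'$, we find
\[
0=(y-y',y-y')-\varepsilon(M,M')-\varepsilon(M',M).
\]
The lemma follows from~\eqref{e:epsilon}.
\end{proof}

\subsection{The positive definite case}

\begin{lemma}\label{l:outer}
Suppose that $\psi_M=\psi_{M'}$, $y=y'$ and $\Hom(R,L')=0=\Hom(R',L)$. Then $l=l'$ and $r=r'$.
\end{lemma}
\begin{proof}
The assumptions give
\begin{equation}\label{e:outer}
\eu{x}{l-l'}+\eu{r-r'}{x}=0\qquad\text{for all }x\in V.
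\end{equation}
As the Euler form is non-degenerate, it suffices to prove $l=l'$. Let $H'$ be the path algebra of the full subquiver supporting $L\oplus L'$. We regard $H'$ as a quotient of $H$.

Represent $R\oplus\Sigma P$ by a complex $P^1\to P^0$ of projective $H$-modules. Apply $-\otimes_HH'$ and then the Nakayama functor of $H'$. This gives a map $I^1\to I^0$ of injective $H'$-modules such that, for each $H'$-module $X$, there is an exact sequence
\begin{multline*}
0\to D\big(\Ext^1_H(R,X)\oplus\Hom_H(P,X)\big)\to\Hom(X,I^1)\\
\to\Hom(X,I^0)\to D\Hom_H(R,X)\to0.
\end{multline*}
The image of $I^1\to I^0$ is injective, so it has a complement $J$ in $I^0$. For $X=L\oplus L'$, the last term of the sequence vanishes by Lemma~\ref{l:orbit} and the assumption. Thus $\Hom(L\oplus L',J)=0$. Since $L\oplus L'$ is sincere over $H'$, we get $J=0$.

Let $K$ be the kernel of the surjection $I^1\to I^0$. For every $H'$-module $X$ we obtain
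\[
\Hom(X,K)\cong D\big(\Ext^1_H(R,X)\oplus\Hom_H(P,X)\big),\qquad\Ext^1(X,K)\cong D\Hom_H(R,X).
\]
In particular, $\eu{[X]}{[K]}=-\eu{r}{[X]}$. Construct $K'$ from $M'$ in the same way. By~\eqref{e:outer} and the non-degeneracy of the Euler form of $H'$,
\[
l+[K']=l'+[K].
\]
Furthermore, $\Ext^1(L,K')=0=\Ext^1(L',K)$ by assumption, and $\Hom(L,K)=0=\Hom(L',K')$ by Lemma~\ref{l:orbit}.

Let $X$ be a general $H'$-module of dimension vector $l+[K']$. The modules $L$ and $L'$ have open orbits, and the vanishing of $\Hom$ is an open condition. Applying Lemma~\ref{l:generic} to the pairs $(L,K')$ and $(L',K)$, we find submodules $L_1\cong L$ and $L_1'\cong L'$ of $X$ with
\[
\Hom(L',X/L_1)=0=\Hom(L,X/L_1').
\]
Consequently $L_1'\subseteq L_1\subseteq L_1'$, and $l=l'$.
\end{proof}

\begin{proposition}\label{p:sufficient}
If $(-,-)$ is positive definite on $V_T$, then $\Gamma$ has property {\rm (D)}.
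\end{proposition}
\begin{proof}
By (C4), consider rigid objects $M$ and $M'$ with $\dimv M_\Gamma=\dimv M'_\Gamma$. Then $\psi_M=\psi_{M'}$. Since $y-y'\in V_T$, Lemma~\ref{l:inequality} gives $y=y'$ and $\Hom(R,L')=0=\Hom(R',L)$. Lemma~\ref{l:outer} then gives $r=r'$ and $l=l'$.

The objects $gM_0\oplus\Sigma P$ and $M_0/tM_0$ are rigid by Lemma~\ref{l:rigid}~(2), and likewise for $M'$. So~\eqref{e:classes} and (C1) yield
\[
gM_0\oplus\Sigma P\cong gM_0'\oplus\Sigma P',\qquad M_0/tM_0\cong M_0'/tM_0'.
\]
By Lemma~\ref{l:module}, $M_\Gamma$ and $M'_\Gamma$ are both obtained from one $B$-module $X_0\oplus X_1$ by choosing an element of $\Hom_B(X_0\otimes_BE,X_1)$. This vector space is an irreducible subvariety of a module variety of $\Gamma$. A $\tau$-rigid module has no self-extensions, so the orbits of $M_\Gamma$ and $M'_\Gamma$ meet this subvariety in nonempty open subsets. These subsets intersect, and $M_\Gamma\cong M'_\Gamma$.
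\end{proof}

\subsection{Determinants and mutations}
In this subsection $T$ may be any basic cluster-tilting object, not necessarily a module. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb{Z}^n$. For a rigid object $M$ in which $T_i$ has multiplicity $c_i$, put
\[
\mathbf{d}(M)=\dimv M_\Gamma-\sum_ic_ie_i .
\]
This vector is additive in $M$. For a basic cluster-tilting object $M=M_1\oplus\cdots\oplus M_n$, (C1) allows us to define a bilinear form $\Psi_M$ on $V$ by
\[
\Psi_M([M_j],[T_i])=-\mathbf{d}(M_j)_i .
\]

\begin{lemma}\label{l:sign}
Suppose that $\Gamma$ has property {\rm (D)}. Then $\mathbf{d}$ is injective on isomorphism classes of rigid objects, and $\det\Psi_M>0$ for every basic cluster-tilting object $M$.
\end{lemma}
\begin{proof}
If $c_i>0$, then $\Ext^1_\mc(T_i,M)=0$. Hence $\mathbf{d}(M)$ determines the $c_i$ and $\dimv M_\Gamma$, and injectivity follows from (C4).

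Let $M$ be a basic cluster-tilting object. The vectors $\mathbf{d}(M_j)$ are linearly independent, since an integer relation would give two non-isomorphic objects of $\add M$ with the same $\mathbf{d}$. Let $M^*$ be the mutation of $M$ which replaces $M_i$ by $M_i^*$. Suppose that $\mathbf{d}(M_i)$ and $\mathbf{d}(M_i^*)$ lie on the same side of the hyperplane spanned by the remaining $\mathbf{d}(M_j)$. Then there is an integer relation
\[
a\,\mathbf{d}(M_i)+\sum_{j\neq i}a_j\mathbf{d}(M_j)=a^*\mathbf{d}(M_i^*)+\sum_{j\neq i}a_j^*\mathbf{d}(M_j)
\]
with $a,a^*>0$ and $a_j,a_j^*\geq0$, which contradicts injectivity. So the two vectors lie on opposite sides. By (C1), the same argument applies to the classes $[M_i]$ and $[M_i^*]$. It follows that $\det\Psi_M$ and $\det\Psi_{M^*}$ have the same sign. Finally, $\Psi_T$ has the identity matrix in the basis $[T_1],\dots,[T_n]$, and we conclude by (C2).
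\end{proof}

\subsection{The main theorem}
We return to the case where $T$ is a tilting module.

\begin{proposition}\label{p:necessary}
If $\Gamma$ has property {\rm (D)}, then $(-,-)$ is positive definite on $V_T$.
\end{proposition}
\begin{proof}
Number the non-isomorphic indecomposable summands $N_1^*,\dots,N_m^*$ of $N^*$ so that $\Hom(N_j^*,N_i^*)=0$ for $j>i$. By Lemma~\ref{l:N}, their classes form a basis of $V_T$. Fix $s$ with $1\leq s\leq m$. Put $X=N_s^*\oplus\cdots\oplus N_m^*$, and let $Z$ be the span of $[N_s^*],\dots,[N_m^*]$. By Sylvester's criterion, it suffices to show that $(-,-)$ has positive determinant on $Z$ for every $s$.

Let $M=M_1\oplus\cdots\oplus M_n$ be the cluster-tilting object attached to $X$ by (C3). Its module part lies in $\Fac X\subseteq\mg$, so $M$ has no summand in $\add T$. Write $[M_j]=a_j+z_j$, where $z_j=[M_j/tM_j]$ if $M_j$ is a module and $z_j=0$ otherwise.

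We claim that the $z_j$ span $Z$. A module $M_j/tM_j$ lies in $\Fac X\cap\mf\subseteq\mn$, so it embeds in an object of $\add N^*$. It has no nonzero map to $N_i^*$ for $i<s$, because $X$ has none. Thus it is the image of a morphism in $\add X$, and $z_j\in Z$. Conversely, each $N_i^*$ with $i\geq s$ is one of the $M_j$ and lies in $\mf$. This proves the claim.

Let $A$ be the span of the $a_j$. Lemma~\ref{l:orbit} shows that $\eu{A}{Z}=0$; more precisely, each $\eu{a_j}{z_i}$ is nonpositive, and their sum is $\eu{r+u}{y+l}=0$. We also have $A+Z=V$, and the Euler form is unitriangular on $Z$. Hence $V=A\oplus Z$. The Euler form has positive determinant on $V$ and on $Z$, and therefore on $A$.

Denote by $v_Z$ the component of $v\in V$ in $Z$. Since $gM_j=M_j$ for each module $M_j$, Lemma~\ref{l:module} gives
\[
\Psi_M(v,x)=\eu{x}{v_Z}+\eu{v}{x}.
\]
This form vanishes on $A\times Z$, equals the Euler form on $A\times A$, and equals $(-,-)$ on $Z\times Z$. So $\det\Psi_M$ has the same sign as the determinant of $(-,-)$ on $Z$. By Lemma~\ref{l:sign}, this sign is positive.
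\end{proof}

Propositions~\ref{p:CM}, \ref{p:sufficient} and~\ref{p:necessary} together prove the main theorem.

\begin{theorem}\label{t:main}
Let $T$ be a basic tilting $H$-module and $\Gamma=\End_\mc(T)$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] Non-isomorphic $\tau$-rigid $\Gamma$-modules have different dimension vectors.
\item[(b)] The algebra $\Gamma$ is CM-finite.
\item[(c)] The quiver $\Delta_T$ is a disjoint union of Dynkin quivers.
\end{itemize}
\end{theorem}

\section{Cluster-tilted algebras of wild type}\label{S:types}

\subsection{Cluster-concealed algebras}
For a regular module $X$ and a map $f\colon X\to\tau X$, write
\[
f_m=\tau^{m-1}f\circ\cdots\circ\tau f\circ f\colon X\to\tau^mX.
\]
We use two facts about the preprojective algebra of $Q$. First, its modules with underlying $H$-module $X$ correspond to the elements $f$ of $\Hom(X,\tau X)\cong D\Ext^1(X,X)$, and such a module is nilpotent if and only if $f_m=0$ for some $m$~\cite{Ri98}. Second, its nilpotent modules of dimension vector $x$ form a variety of dimension $\dim\rep(x)$~\cite[Theorem 12.3]{Lu}.

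\begin{proposition}\label{p:concealed}
Every cluster-concealed algebra is CM-finite.
\end{proposition}
\begin{proof}
This is clear if $Q$ is Dynkin. Otherwise, apply a power of the autoequivalence $\tau^{-1}$ of $\mc$, so that $T$ becomes a preprojective tilting module without projective summands. Suppose that $\Delta_T$ is not a union of Dynkin quivers. Then $\mw$ contains a brick with self-extensions; let $x$ be its class.

Put $A=t(\tau^{-1}T)$. By Lemma~\ref{l:rigid}~(1) and the torsion pair, $\Hom(A,N)=0=\Ext^1(A,N)$. Hence $\Hom(A,-)$ vanishes on $\mw$. So the bricks $X\in\rep(x)$ with $\Hom(A,X)=0$ form a nonempty open subset $O$. Each $X\in O$ has $\ext(X,X)=1-\eu{x}{x}>0$, and in particular is regular. The modules over the preprojective algebra which lie over $O$ thus form a variety of dimension greater than $\dim\rep(x)$. They cannot all be nilpotent. We may therefore choose $X\in O$ and $f\colon X\to\tau X$ with $f_m\neq0$ for all $m$.

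We claim that
\begin{itemize}
\item[($*$)] every map from an object of $\add\tau^{-1}T$ to $X$ factors through $\add\tau T$.
\end{itemize}
Since $\Hom(A,X)=0$, it suffices to consider maps $N\to X$. A left $\add\tau T$-approximation of $N$ is injective, because $N\in\mf=\Sub\tau T$. Its cokernel $C$ satisfies $\Ext^1(C,\tau T)=0$, that is, $\Hom(T,C)=0$. So $C\in\Sub\tau T$ is preprojective and $\Ext^1(C,X)=0$. Every map $N\to X$ therefore extends along the approximation, which proves ($*$).

As $X$ is regular, it lies in $\mg$, and there is a surjection $p\colon\tau^{-1}T'\to X$ with $T'\in\add T$. We show by induction that $f_{2s}\,p$ factors through $\add\tau^{2s+1}T$ in $\der$, where $f_0$ is the identity. For $s=0$ this is ($*$). Suppose that $f_{2s}\,p$ factors through a map $q\colon\tau^{2s+1}T''\to\tau^{2s}X$ with $T''\in\add T$. Then $f_{2s+2}\,p$ factors through $\tau^{2s}f_2\circ q$. The latter is obtained by applying $\tau^{2s+2}$ to a map $\tau^{-1}T''\to X$, so it factors through $\add\tau^{2s+3}T$ by ($*$).

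For large $s$, the object $\tau^{2s+1}T$ lies in $\Sigma^{-1}\mod H$ and receives no nonzero map from a module. Thus $f_{2s}\,p=0$, and so $f_{2s}=0$. This contradicts the choice of $f$. The result follows from Proposition~\ref{p:CM}.
\end{proof}

\subsection{The tame--wild dichotomy}

\begin{lemma}\label{l:rank-three}
If $Q$ has three vertices and a multiple arrow, then some cluster-tilted algebra of type $Q$ does not have property {\rm (D)}.
\end{lemma}
\begin{proof}
Number the vertices so that there are $b\geq2$ arrows $2\to3$. Reflections at sources do not change the cluster category, so we may assume that $1$ is a source. If there is no arrow $1\to2$, then $2$ is a source; we reflect there and interchange the names $2$ and $3$. So we may assume in addition that there is an arrow $1\to 2$.

Let $T_2$ and $T_3$ be the indecomposable injective representations of the subquiver on $\{2,3\}$. Their dimension vectors are $(0,1,0)$ and $(0,b,1)$. Together with $T_1=\Sigma P_1$ they form a cluster-tilting object $T$. Since $P_1$ is sincere, (C3) gives a tilting module $M$ with $\Fac M=\Fac P_1$ and $P_1\in\add M$.

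The module $M$ is generated at the vertex $1$, so $\Hom(M,T_2\oplus T_3)=0$. Let $\overline M$ be its largest submodule supported on $\{2,3\}$. It is rigid by Lemma~\ref{l:rigid}~(2). It has the radical of $P_1$, and hence $P_2$, as a summand. We have
\[
\eu{[T_2]}{[P_2]}=1-b^2<0,\qquad\eu{[T_3]}{[P_2]}=2b-b^3<0,
\]
so neither $T_2$ nor $T_3$ is a summand of $\overline M$. The image of a map $T_2\oplus T_3\to\overline M$ is an injective summand of $\overline M$ over the subquiver. Thus $\Hom(T_2\oplus T_3,M)=0$.

These vanishings show that $\Psi_M(v,[T_i])=(v,[T_i])$ for $i=2,3$. We also have $\Psi_M(v,[T_1])=\eu{[T_1]}{v}$. This is $1$ for $v=[T_1]$, and $0$ for $v=[T_2],[T_3]$. In the basis $[T_1],[T_2],[T_3]$ we obtain
\[
\det\Psi_M=\det\begin{pmatrix}2&b\\ b&2\end{pmatrix}=4-b^2\leq0.
\]
By Lemma~\ref{l:sign}, $\End_\mc(T)$ does not have property (D).
\end{proof}

\begin{example}
Let $Q$ be $1\to2\rightrightarrows3$, with $T$ as in the proof. Consider the rigid module $P_1\oplus S_1$, of dimension vector $(2,1,2)$, and the indecomposable rigid module of dimension vector $(2,2,3)$. Neither has a nonzero map to or from $T_2\oplus T_3$. The formulas above show that both give $\tau$-rigid $\Gamma$-modules of dimension vector $(2,4,6)$.
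\end{example}

\begin{theorem}\label{t:types}
Let $Q$ be a connected acyclic quiver.
\begin{itemize}
\item[(1)] Every cluster-concealed algebra of type $Q$ has property {\rm (D)}.
\item[(2)] All cluster-tilted algebras of type $Q$ have property {\rm (D)} if and only if $Q$ is Dynkin, extended Dynkin, or has two vertices.
\end{itemize}
\end{theorem}
\begin{proof}
Part (1) follows from Proposition~\ref{p:concealed} and Theorem~\ref{t:main}. For (2) we distinguish three cases.

\noindent{\bf Case 1:} $Q$ is Dynkin or has two vertices. There are no nonzero regular rigid objects, so (1) applies.

\noindent{\bf Case 2:} $Q$ is extended Dynkin. Bergh and Oppermann~\cite[Theorem 4.2]{BO} proved that tame cluster-tilted algebras are CM-finite, so Theorem~\ref{t:main} applies.

\noindent{\bf Case 3:} $Q$ is wild and $n\geq3$. Then the mutation class of $Q$ is infinite~\cite{BR}. So the quiver of some basic cluster-tilting object has at least three arrows between two of its vertices. Choose a third vertex adjacent to one of these two, and let $Z$ be the sum of the summands at the other $n-3$ vertices.

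By~\cite[Theorem 3.3]{FG17}, the Iyama--Yoshino subfactor~\cite{IY} of $\mc$ with respect to $Z$ is a cluster category $\mc_{Q'}$. Its cluster-tilting objects $T'$ correspond to the cluster-tilting objects $T'\oplus Z$ of $\mc$, and $\End_{\mc_{Q'}}(T')$ is the quotient of $\End_\mc(T'\oplus Z)$ by the idempotent of $Z$. Thus $Q'$ is connected, has three vertices, and its mutation class contains a quiver with at least three parallel arrows. This excludes the types $A_3$ and $\widetilde A_2$, so $Q'$ has a multiple arrow.

By Lemma~\ref{l:rank-three}, we can choose $T'$ so that $\End_{\mc_{Q'}}(T')$ does not have property (D). A $\tau$-rigid module over the quotient of an algebra by an idempotent is $\tau$-rigid over the algebra~\cite[Lemma 2.1]{AIR}. Hence $\End_\mc(T'\oplus Z)$ does not have property (D).
\end{proof}

\section{Denominator conjectures for acyclic cluster algebras}\label{S:denominator}

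\subsection{Transjective clusters}
Let $\ma(Q)$ be the coefficient-free cluster algebra of $Q$, and let $\mathbf{y}=(y_1,\dots,y_n)$ be a cluster. For a nonzero Laurent polynomial $z$ in $\mathbf{y}$, the $i$-th entry of the {\it denominator vector} $\den(z)$ is minus the least exponent of $y_i$ in $z$. Thus $\den(zz')=\den(z)+\den(z')$.

By~\cite{CK}, there is a bijection $M\mapsto x_M$ from the rigid objects of $\mc$ to the cluster monomials. It sends direct sums to products, and basic cluster-tilting objects give the clusters. Number the cluster-tilting object $T$ of $\mathbf{y}$ so that $x_{T_i}=y_i$.

\begin{theorem}\label{t:denominator}
If $\mathbf{y}$ is transjective, then different cluster monomials of $\ma(Q)$ have different denominator vectors with respect to $\mathbf{y}$.
\end{theorem}
\begin{proof}
Since $T$ has no regular summand, \cite[Theorem 1.5~(a)]{BMR09} gives
\[
\den(x_M)_i=\dim\Hom_\mc(\tau^{-1}T_i,M)=\dim\Ext^1_\mc(T_i,M)
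\]
for every indecomposable rigid $M\notin\add T$. Also $\den(x_{T_i})=-e_i$. By additivity, $\den(x_M)=\mathbf{d}(M)$ for all rigid $M$. The algebra $\End_\mc(T)$ has property (D) by Theorem~\ref{t:types}~(1), so $\mathbf{d}$ is injective by Lemma~\ref{l:sign}.
\end{proof}

\subsection{Failure of the weak denominator conjecture}
The first counterexample to the weak conjecture is Fei's example of rank four~\cite{Fei}. The family below is given by acyclic quivers and can be checked directly from the exchange relations. For $s\geq2$, let $Q_s$ have vertices $u_1,u_2,x$ and $v_j,w_j$ for $1\leq j\leq s$, and arrows
\[
u_1\to v_j,\qquad u_2\to v_j,\qquad v_j\to w_j,\qquad v_j\to x,\qquad w_j\to x\qquad(1\leq j\leq s).
\]

\begin{theorem}\label{t:counterexample}
The cluster algebra $\ma(Q_s)$ has $s$ different cluster variables which have the same denominator vector with respect to some cluster.
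\end{theorem}
\begin{proof}
We denote each initial variable by its vertex. For every $j$, mutate at $w_j$ and then at $v_j$. This gives the cluster $\mathbf{y}=\{u_1,u_2,x\}\cup\{p_j,q_j\mid 1\leq j\leq s\}$, where
\[
p_jw_j=v_j+x,\qquad q_jv_j=u_1u_2p_j+x^2.
\]
Starting again from the initial seed, mutate at $x,u_1,u_2$ and then at $v_1,\dots,v_s$. The new variables are
\[
x^*=\frac{1+\prod_jv_jw_j}{x},\qquad u_i^*=\frac{1+\prod_jv_j}{u_i},\qquad z_j=\frac{x^*+w_ju_1^*u_2^*}{v_j}.
\]
The variables $z_1,\dots,z_s$ occupy different positions of one cluster, so they are distinct.

We compute denominator vectors with respect to $\mathbf{y}$. All expressions are subtraction-free in $\mathbf{y}$, so the denominator vector of a sum is the componentwise maximum. Write $e_y$ for the basis vector of $y\in\mathbf{y}$, and put $\mathbf{p}=\sum_je_{p_j}$ and $\mathbf{q}=\sum_je_{q_j}$. We obtain successively
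\begin{align*}
\den(v_j)&=e_{q_j},&\den(w_j)&=e_{p_j}+e_{q_j},\\
\den(x^*)&=e_x+\mathbf{p}+2\mathbf{q},&\den(u_i^*)&=e_{u_i}+\mathbf{q}.
\end{align*}
Therefore
\begin{align*}
\den(z_j)&=\max\{e_x+\mathbf{p}+2\mathbf{q},\ e_{u_1}+e_{u_2}+e_{p_j}+e_{q_j}+2\mathbf{q}\}-e_{q_j}\\
&=e_{u_1}+e_{u_2}+e_x+\mathbf{p}+2\mathbf{q},
\end{align*}
which does not depend on $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem{ABS} I. Assem, T. Br\"ustle and R. Schiffler, \emph{Cluster-tilted algebras as trivial extensions}, Bull. Lond. Math. Soc. \textbf{40} (2008), 151--162.

\bibitem{AD} I. Assem and G. Dupont, \emph{Modules over cluster-tilted algebras determined by their dimension vectors}, arXiv:1202.5698.

\bibitem{ASS} I. Assem, D. Simson and A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras}, Vol. 1, Cambridge University Press, 2006.

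\bibitem{BO} P. A. Bergh and S. Oppermann, \emph{Cluster tilting and complexity}, arXiv:1001.0758.

\bibitem{BMRRT} A. B. Buan, B. Marsh, M. Reineke, I. Reiten and G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006), 572--618.

\bibitem{BMR09} A. B. Buan, B. Marsh and I. Reiten, \emph{Denominators of cluster variables}, J. Lond. Math. Soc. \textbf{79} (2009), 589--611; arXiv:0710.4335.

\bibitem{BR} A. B. Buan and I. Reiten, \emph{Acyclic quivers of finite mutation type}, Int. Math. Res. Not. (2006), Art. ID 12804.

\bibitem{CK} P. Caldero and B. Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006), 983--1009.

\bibitem{CGL} X. Chen, S. Geng and M. Lu, \emph{The singularity categories of the cluster-tilted algebras of Dynkin type}, arXiv:1404.4742.

\bibitem{CB} W. Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, CMS Conf. Proc. \textbf{14} (1993), 117--124.

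\bibitem{Fei} J. Fei, \emph{Hessian defect, compatibility degree, and canonical decomposition}, arXiv:2503.12700.

\bibitem{FZ03} S. Fomin and A. Zelevinsky, \emph{Cluster algebras: notes for the CDM-03 conference}, Current Developments in Mathematics 2003, Int. Press, 1--34.

\bibitem{FG17} C. Fu and S. Geng, \emph{On indecomposable $\tau$-rigid modules for cluster-tilted algebras of tame type}, arXiv:1705.10939.

\bibitem{FG22} C. Fu and S. Geng, \emph{Intersection vectors over tilings with applications to gentle algebras and cluster algebras}, preprint, 2022.

\bibitem{FG24} C. Fu and S. Geng, \emph{On denominator conjecture for cluster algebras of finite type}, arXiv:2409.10914.

\bibitem{GL} W. Geigle and H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra \textbf{144} (1991), 273--343.

\bibitem{GP} S. Geng and L. Peng, \emph{The dimension vectors of indecomposable modules of cluster-tilted algebras and the Fomin--Zelevinsky denominators conjecture}, Acta Math. Sin. (Engl. Ser.) \textbf{28} (2012), 581--586.

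\bibitem{IO} O. Iyama and S. Oppermann, \emph{Stable categories of higher preprojective algebras}, Adv. Math. \textbf{244} (2013), 23--68; arXiv:0912.3412.

\bibitem{IY} O. Iyama and Y. Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. \textbf{172} (2008), 117--168.

\bibitem{K} B. Keller, \emph{On triangulated orbit categories}, Doc. Math. \textbf{10} (2005), 551--581.

\bibitem{KR} B. Keller and I. Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. \textbf{211} (2007), 123--151.

\bibitem{Lu} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem{MY} H. Minamoto and K. Yamaura, \emph{On finitely graded Iwanaga--Gorenstein algebras and the stable categories of their (graded) Cohen--Macaulay modules}, arXiv:1812.03746.

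\bibitem{Ri98} C. M. Ringel, \emph{The preprojective algebra of a quiver}, CMS Conf. Proc. \textbf{24} (1998), 467--480.

\bibitem{Ri11} C. M. Ringel, \emph{Cluster-concealed algebras}, Adv. Math. \textbf{226} (2011), 1513--1537.

\bibitem{RS} D. Rupel and S. Stella, \emph{Some consequences of categorification}, SIGMA \textbf{16} (2020), 007.

\bibitem{Sch} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992), 46--64.

\bibitem{Yu} T. Yurikusa, \emph{Dimension vectors of $\tau$-rigid modules and $f$-vectors of cluster monomials from triangulated surfaces}, arXiv:2410.00133.

\end{thebibliography}

\end{document}
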